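\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hT}{\widehat{T}_n}
\newcommand{\hS}{\widehat{S}_n}

\begin{document}

\title{A short proof of the rates of convergence in the central limit
theorem for the elephant random walk with random step sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dedecker, Fan, Hu and Merlev\`ede bounded the Kolmogorov, Zolotarev and
Wasserstein distances between the normal law and the elephant random walk, with
unit or random step sizes, in the diffusive and critical regimes. We give a
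short proof of all their bounds. It rests on one elementary estimate of the
Laplace transform, obtained by comparing each step of the walk with a fair coin
toss rather than with a Gaussian variable.
\end{abstract}

\noindent{\bf Keywords.} Elephant random walk, Berry--Esseen bound, Zolotarev
distance, Wasserstein distance, martingale, smoothing inequality

\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 60F05, 60G42, 60E10,
82C41

\section{Introduction}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} moves on the
integers by recalling one of its past steps at random, and then repeating or
reversing it. Its first step $X_1$ equals $1$ with probability $q$ and $-1$
otherwise. The later steps and the positions are
\[
X_k=\alpha_kX_{\beta_k}\quad(k\ge2),\qquad T_n=X_1+\dots+X_n .
\]
Here $\beta_k$ is uniform on $\{1,\dots,k-1\}$, the sign $\alpha_k$ equals $1$
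with probability $p$ and $-1$ otherwise, and $X_1$ and all the
$\alpha_k,\beta_k$ are independent. Following Fan and Shao \cite{FS}, one may
also give the steps random sizes. Let $Z_1,Z_2,\dots$ be positive i.i.d.\
variables, independent of the walk, with mean $1$ and variance $\sigma^2\ge0$,
and set
\[
S_n=X_1Z_1+\dots+X_nZ_n .
\]

The ERW is asymptotically normal in the diffusive regime $p<3/4$ and at the
critical value $p=3/4$; see \cite{BB,Be,CGS}. Fan, Hu and Ma \cite{FHM} gave
Berry--Esseen bounds. Dedecker, Fan, Hu and Merlev\`ede \cite{DFHM} sharpened
them, and also treated random step sizes and the distances of Zolotarev and
Wasserstein. More recently, Hu \cite{Hu} used percolation on random recursive
trees to prove Berry--Esseen bounds for step-reinforced walks, which include the
ERW with $q=1/2$. Murahara and Tokumitsu \cite{MT} obtained Edgeworth expansions
for $T_n$, and hence the exact Kolmogorov rate, by combining the zeros of the
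elephant polynomials of \cite{GLR}, cumulant expansions, and Fourier bounds from
random recursive trees.

The purpose of this paper is to give a simpler proof of the five rate theorems
of \cite{DFHM}, for the same range of parameters. (We do not recover the finer
results of \cite{Hu,MT}, which use other normalizations.) The idea is the
following. If a random sign $X$ has mean $m$, then
\[
\E e^{w(X-m)}=\cosh w+O\big(m^2|w|^2+|m||w|^3\big),
\]
and both error terms contain the bias $m$, which is small for the ERW.
A comparison with $e^{w^2/2}$ would add an error $|w|^4$ with no such factor.
Because of this fourth-order term, the proof in \cite{DFHM} needs Bolthausen's
method \cite{Bo} of bounding the Kolmogorov distance in terms of itself, and a
second pass through a separate fifth-order expansion for the Zolotarev distance
of order~$2$. We propagate the error with the factor $\cosh w$ instead. The
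fourth-order term then comes multiplied by an explicit Gaussian transform, and
it is harmless. The resulting estimate, Lemma~\ref{key}, serves for all three
distances and both regimes. It holds for an arbitrary sequence of random signs,
so it needs none of the algebraic or tree structure used in \cite{Hu,MT}.

Several ingredients are borrowed. The martingale is that of \cite{Be,CGS}.
The separation of early and late steps, and the treatment of step sizes by
conditioning on the signs, come from \cite{DFHM}. The identity
$e^{wX}=\cosh w+X\sinh w$ also underlies the exact recursions of \cite{GLR,MT}.
Our telescoping sum is a Fourier form of Lindeberg's, and Esseen's inequality has
often been applied to martingales, for instance in \cite{Ou}. That conditions on
the third conditional moments can give the rate $n^{-1/2}$ for martingales is
known from \cite{Re,WMSF}. Apart from textbook facts, we quote only two
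inequalities on Wasserstein distances, due to Rio and to Bobkov. Both are also
used in \cite{DFHM}, and neither concerns dependent variables.

We write $A\ll B$ or $A=O(B)$ when $|A|\le CB$, and $A\asymp B$ when
$A\ll B\ll A$. The constant $C$ may depend only on $p$, on the exponents $r,\rho$
below, and on the law of $Z_1$. The letter $\N$ stands for a standard normal
variable independent of everything else, with density $\varphi$ and distribution
function $\Phi$.

\section{Normal approximations}

From now on $p\in(0,3/4]$ and $q\in[0,1]$. For $n\ge1$, put
\[
a_n=\frac{\Gamma(n)\Gamma(2p)}{\Gamma(n+2p-1)},\qquad v_n=\sum_{k=1}^na_k^2,
\]
\[
\hT=\frac{a_nT_n-(2q-1)}{\sqrt{v_n}},\qquad
\hS=\frac{a_nS_n-(2q-1)}{\sqrt{v_n+na_n^2\sigma^2}} .
\]
Stirling's formula gives
\begin{equation}\label{stirling}
a_n\asymp n^{1-2p},\qquad
v_n\asymp\begin{cases}n^{3-4p}&\text{if }p<3/4,\\
\log(n+1)&\text{if }p=3/4.\end{cases}
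\end{equation}
The five statements below are Theorems 3.2--3.6 in the arXiv version of
\cite{DFHM}.

\subsection{Rates in Kolmogorov's distance}

Let $\K(U)=\sup_{u\in\R}|\Pb(U\le u)-\Phi(u)|$.

\begin{theorem}\label{thKT}
We have $\K(\hT)\ll n^{-1/2}+v_n^{-1}$.
\end{theorem}

\begin{theorem}\label{thKS}
If $\rho\in(0,1]$ and $\E Z_1^{2+\rho}<\infty$, then
$\K(\hS)\ll n^{-\rho/2}+v_n^{-1}$.
\end{theorem}

\subsection{Rates in Zolotarev's distances}

For $r\in(0,2]$, let $l=0$ if $r\le1$ and $l=1$ otherwise. Let $\Lambda_r$
consist of the functions $f\in C^l(\R)$ with
$|f^{(l)}(x)-f^{(l)}(y)|\le|x-y|^{r-l}$ for all $x,y$, and put
\[
\zeta_r(U,U')=\sup_{f\in\Lambda_r}|\E f(U)-\E f(U')| .
\]

\begin{theorem}\label{thZT}
If $r\in(0,2]$, then $\zeta_r(\hT,\N)\ll n^{-r/2}+v_n^{-1}$.
\end{theorem}

\begin{theorem}\label{thZS}
If $r\in(0,2]$, $\rho\in(0,1]$ and $\E Z_1^{2+\rho}<\infty$, then
\[
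\zeta_r(\hS,\N)\ll n^{-(r\wedge\rho)/2}+v_n^{-1}.
\]
\end{theorem}

\subsection{Rates in Wasserstein's distances}

For $r\ge1$, let $W_r(U,U')$ be the infimum of $\|U-U'\|_r$ over all couplings
of the two laws.

\begin{theorem}\label{thW}
If $r\in[1,2]$, $\rho\in(0,r]$ and $\E Z_1^{2+\rho}<\infty$, then
\[
W_r(\hS,\N)\ll n^{-\rho/(2r)}+v_n^{-1/r}.
\]
\end{theorem}

\begin{Rem}
The arXiv statement of \cite[Theorem 3.6]{DFHM} has $\sqrt{v_n}$ as the
denominator. This is a misprint: the proof given there concerns $\hS$, and with
$\sqrt{v_n}$ the limiting variance exceeds $1$ when $\sigma>0$ and $p<3/4$.
\end{Rem}

\section{Preliminary lemmas}

To begin with, let $X_1,\dots,X_n$ be \emph{any} random variables with values in
$\{-1,1\}$, and let $b_1,\dots,b_n$ be positive numbers with $\sum b_k^2=1$. Let
$\F_k$ be generated by $X_1,\dots,X_k$, with $\F_0$ trivial, and set
\[
m_k=\E[X_k\mid\F_{k-1}],\qquad V_k=\sum_{j=1}^kb_j(X_j-m_j),\qquad
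u_k=\sum_{j=1}^kb_j^2 .
\]
Hoeffding's lemma \cite{Ho} states that $\E e^{\lambda Y}\le e^{\lambda^2b^2/2}$
when $Y$ is centered and takes its values in an interval of length $2b$. Applied
conditionally at each step, it gives
\begin{equation}\label{hoeff}
\E e^{\lambda V_k}\le e^{\lambda^2u_k/2}\qquad(\lambda\in\R).
\end{equation}
Call the index $k$ \emph{late} if $u_k>1/2$, and \emph{early} otherwise. Define
\[
\theta_k=\max\big(b_k,\|m_k\|_4\big),\qquad
\delta=\max_{k\text{ late}}\theta_k\in(0,1],\qquad
\varepsilon=\sum_{k=1}^nb_k^2\theta_k^2 .
\]

\begin{lemma}\label{key}
Let $D(z)=\E e^{zV_n}-e^{z^2/2}$. If $z=s+it$ with $|s|\le1$ and
$|t|\le1/\delta$, then, with an absolute constant,
\[
|D(z)|\ll|z|\big(\delta^2+\varepsilon e^{-t^2/9}\big).
\]
\end{lemma}

\begin{proof}
A sign $X$ with mean $m$ satisfies $\E e^{wX}=\cosh w+m\sinh w$. Hence, in the
strip $|\operatorname{Re}w|\le1$,
\begin{align}
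\E e^{w(X-m)}-\cosh w
&=\big((1+mw)e^{-mw}-1\big)\cosh w+me^{-mw}(\sinh w-w\cosh w)\notag\\
&=O\big(m^2|w|^2+|m||w|^3\big),\label{coin}\\
e^{w^2/2}-\cosh w&=O\big(|w|^4\big).\label{gauss}
\end{align}
These bounds follow from Taylor's formula near the origin and from the
boundedness of $e^{\pm w}$ and $e^{w^2/2}$ in the strip. Put
\[
D_k=\E e^{zV_k}-e^{u_kz^2/2},\qquad R_k=D_k-\cosh(b_kz)D_{k-1}.
\]
Take $w=b_kz$. Apply \eqref{coin}, conditionally on $\F_{k-1}$, to the first term
of $D_k$, and \eqref{gauss} to the second. Since $\|e^{zV_{k-1}}\|_2\le e$ by
\eqref{hoeff}, the Cauchy--Schwarz inequality yields
\begin{equation}\label{Rk}
|R_k|\ll b_k^2\theta_k^2\big(|z|^2+|z|^3+|z|^4e^{-u_{k-1}t^2/2}\big).
\end{equation}
As $D_0=0$, we have
\[
D(z)=\sum_{k=1}^nR_kP_k,\qquad\text{where }P_k=\prod_{j=k+1}^n\cosh(b_jz).
\]
For real $x,y$ with $|x|\le1$, we have
$|\cosh(x+iy)|^2=1+\sinh^2x-\sin^2y\le\exp(2x^2-\sin^2y)$. If $j$ is late, then
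$b_j|t|\le1$, so that $\sin^2(b_jt)\ge b_j^2t^2/2$. Therefore
\begin{equation}\label{Pk}
|P_k|\le\exp\Big(1-\frac{t^2}{4}\sum_{j>k,\ j\text{ late}}b_j^2\Big).
\end{equation}

If $k$ is early, the sum in \eqref{Pk} runs over all late indices and is at
least $1/2$. Thus
\[
\sum_{k\text{ early}}|R_kP_k|\ll\varepsilon|z|(1+|t|)^3e^{-t^2/8}
\ll\varepsilon|z|e^{-t^2/9}.
\]
If $k$ is late, that sum equals $1-u_k$, and $b_k^2t^2\le1$. In particular
$u_{k-1}t^2\ge t^2/2-1$, so \eqref{Rk} gives
$|R_k|\ll b_k^2\delta^2|z|(1+t^2)$. Using $b_k^2t^2\le1$ once more, we obtain
\[
\sum_{k\text{ late}}|R_kP_k|
\ll\delta^2|z|(1+t^2)\sum_{k\text{ late}}\int_{u_{k-1}}^{u_k}e^{-(1-u)t^2/4}\,du
\ll\delta^2|z|,
\]
because the integral over all of $[0,1]$ is at most $\min(1,4/t^2)$.
\end{proof}

In the rest of the paper, the $X_k$ are the steps of the ERW and
$b_k=a_k/\sqrt{v_n}$.

\begin{lemma}\label{erw}
We have $V_n=\hT$, and $\delta^r+\varepsilon\ll n^{-r/2}+v_n^{-1}$ for every
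$r\in(0,2]$.
\end{lemma}

\begin{proof}
Here $a_1=1$ and $m_1=2q-1$, while for $k\ge2$,
\[
m_k=\frac{2p-1}{k-1}\,T_{k-1},\qquad a_{k-1}=\Big(1+\frac{2p-1}{k-1}\Big)a_k .
\]
So $a_k(X_k-m_k)=a_kT_k-a_{k-1}T_{k-1}$ for $k\ge2$, and
$\sqrt{v_n}\,V_k=a_kT_k-(2q-1)$ for $k\ge1$. Taking $\lambda=\pm u_k^{-1/2}$ in
\eqref{hoeff} shows that $\|V_k\|_4\ll\sqrt{u_k}$. Hence
$\|a_kT_k\|_4\ll\sqrt{v_k}$, and
\begin{equation}\label{bias}
\|m_k\|_4\ll|2p-1|\,\frac{\sqrt{v_k}}{ka_k}\qquad(k\ge2).
\end{equation}

We bound $\delta$ using \eqref{stirling}, \eqref{bias} and
$b_k\le a_k/\sqrt{v_k}$. Let $k$ be late, that is, $v_k>v_n/2$. If $p<3/4$, then
$k\asymp n$ and $\theta_k\ll k^{-1/2}$, so $\delta\ll n^{-1/2}$. If $p=3/4$, then
$k+1\ge n^c$ for an absolute constant $c>0$ and $\theta_k\ll k^{-1/4}$, so
$\delta^r\ll n^{-cr/4}\ll v_n^{-1}$.

Finally, \eqref{bias} and $\sum b_k^4\le\max b_k^2$ give
\[
v_n\varepsilon\ll1+\max_{k\le n}a_k^2+(2p-1)^2\sum_{k=2}^n\frac{v_k}{k^2}.
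\]
By \eqref{stirling}, the right side is bounded if $p\ge1/2$, and is
$O(n^{2-4p})=O(v_n/n)$ if $p<1/2$. Thus $\varepsilon\ll n^{-1}+v_n^{-1}$.
\end{proof}

The last lemma is the conditioning argument of \cite{DFHM}. When $\sigma>0$,
put
\[
H_x=\frac1{\sigma\sqrt n}\sum_{k=1}^nx_k(Z_k-1)\qquad
\text{for }x\in\{-1,1\}^n .
\]
This is a standardized sum of independent variables.

\begin{lemma}\label{sizes}
Let $d$ be the Kolmogorov distance, $\zeta_r$ or $W_r$. Then
\[
d(\hS,\N)\le\max_xd(H_x,\N)+d(\hT,\N),
\]
where the first term on the right is omitted if $\sigma=0$.
\end{lemma}

\begin{proof}
If $\sigma=0$, then $\hS=\hT$. Otherwise $\hS=c_1H_X+c_2\hT$, where
$X=(X_1,\dots,X_n)$ and the constants $c_1,c_2>0$ satisfy $c_1^2+c_2^2=1$. With
$\N'$ a further independent standard normal variable,
\[
d(\hS,\N)\le d\big(c_1H_X+c_2\hT,\;c_1\N'+c_2\hT\big)
+d\big(c_1\N'+c_2\hT,\;c_1\N'+c_2\N\big).
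\]
The distance between two mixtures with the same mixing law is at most the
supremum of the distances between corresponding components. Moreover, $d$ does
not increase under a map $y\mapsto cy+c'$ with $0<c\le1$. It remains to condition
on $X$ in the first term and on $\N'$ in the second.
\end{proof}

\section{Proof of Theorem \ref{thKT}}

Esseen's smoothing inequality \cite[Section XVI.3]{Fe} states that, for a
centered variable $U$ and any $L>0$, with an absolute constant,
\[
\K(U)\ll\frac1L+\int_{-L}^{L}\big|\E e^{itU}-e^{-t^2/2}\big|\,\frac{dt}{|t|}.
\]
Take $L=1/\delta$. By Lemmas \ref{key} and \ref{erw},
\[
\K(\hT)\ll\delta+\int_{-1/\delta}^{1/\delta}
\big(\delta^2+\varepsilon e^{-t^2/9}\big)\,dt
\ll\delta+\varepsilon\ll n^{-1/2}+v_n^{-1},
\]
as claimed. \qed

\section{Proof of Theorem \ref{thKS}}

Let $U$ be a sum of independent centered variables $U_k$ with $\E U^2=1$. The
classical Berry--Esseen theorem \cite[Chapter V]{Pe} gives
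$\K(U)\ll\sum_k\E|U_k|^{2+\rho}$ for $\rho\in(0,1]$. Hence
$\K(H_x)\ll n^{-\rho/2}$ uniformly in $x$. Now apply Lemma \ref{sizes} and
Theorem \ref{thKT}. \qed

\section{Proof of Theorem \ref{thZT}}

By Lemma \ref{erw}, it suffices to show that
$\zeta_r(V_n,\N)\ll\delta^r+\varepsilon$. We make the test function integrable by
dividing it by $\cosh$, and then use Plancherel's identity, in the spirit of
Esseen's mean central limit theorem \cite{Es}.

Let $f\in\Lambda_r$. Since $V_n$ and $\N$ are centered, we may subtract from $f$
its Taylor polynomial of degree $l$ at $0$. Then $f$ and $f^{(l)}$ are
$O(1+x^2)$. Put $g=f/\cosh$. The function $1/\cosh$ and its first two derivatives
are $O(e^{-|x|})$. Hence $|g(x)|\ll e^{-|x|/2}$ and, by the product rule,
$|g^{(l)}(x+h)-g^{(l)}(x)|\ll|h|^{r-l}e^{-|x|/2}$ for $|h|\le1$. So the second
difference $\Delta_hg(x)=g(x+h)-2g(x)+g(x-h)$ satisfies
\begin{equation}\label{diff}
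|\Delta_hg(x)|\ll|h|^re^{-|x|/2}\qquad(|h|\le1).
\end{equation}
As $g$ is bounded, $\|\Delta_hg\|_\infty\ll|h|^r$ for every real $h$.

Let $\xi$ have density proportional to $x^{-4}\sin^4(x/4)$. This variable is
symmetric, has finite variance, and its characteristic function $\psi$ vanishes
outside $[-1,1]$. Put $g_\delta(x)=\E g(x+\delta\xi)$ and
$\hat g(t)=\int e^{-itx}g(x)\,dx$. By symmetry and by Fourier inversion,
\[
g_\delta(x)-g(x)=\tfrac12\E\Delta_{\delta\xi}g(x)=O(\delta^r),\qquad
g_\delta(x)=\frac1{2\pi}\int_{-1/\delta}^{1/\delta}
\hat g(t)\psi(\delta t)e^{itx}\,dt .
\]
Multiply by $\cosh x$ and take expectations at $x=V_n$ and at $x=\N$. Since
$\E\cosh V_n\le\E\cosh\N=\sqrt e$ by \eqref{hoeff}, we get
\[
\E f(V_n)-\E f(\N)=O(\delta^r)+\frac1{4\pi}\int_{-1/\delta}^{1/\delta}
\hat g(t)\psi(\delta t)\big(D(1+it)+D(-1+it)\big)\,dt .
\]
Insert the bound of Lemma \ref{key}. The term containing $\varepsilon$
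contributes $O(\varepsilon)$, because $\hat g$ is bounded. For the other term,
note that $\widehat{\Delta_\delta g}(t)=(2\cos\delta t-2)\hat g(t)$, and that
$\delta^2t^2\ll2-2\cos\delta t$ when $|\delta t|\le1$. The Cauchy--Schwarz
inequality, Plancherel's identity and \eqref{diff} then give
\[
\int_{-1/\delta}^{1/\delta}\delta^2\sqrt{1+t^2}\,|\hat g(t)|\,dt
\ll\int_{\R}\frac{\delta^2|\hat g(t)|+|\widehat{\Delta_\delta g}(t)|}
{\sqrt{1+t^2}}\,dt
\ll\delta^2\|g\|_2+\|\Delta_\delta g\|_2\ll\delta^r .
\]
All constants are independent of $f$, which proves the theorem. \qed

\section{Proof of Theorem \ref{thZS}}

Put $\gamma=r\wedge\rho$. By Lemma \ref{sizes} and Theorem \ref{thZT}, we only
need the bound $\zeta_r(H_x,\N)\ll n^{-\gamma/2}$, uniformly in $x$. This bound
for independent summands is known (see \cite{DMR22}). For completeness we recall
the argument, which is Lindeberg's with Gaussian smoothing as in
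\cite{DMR09,DMR22}. The case $r=\rho=1$ is contained in the bound \eqref{bobkov}
quoted below, since $\zeta_1\le W_1$. In every other case, $\gamma<r$ or
$\gamma=r<1$.

For $f\in\Lambda_r$ and $j\ge1$, let $f_j(y)=\E f(y+\sqrt j\,\N)$. Subtracting
the Taylor polynomial of $f$ of degree $l$ at $y$, we see that
$|f_1(y)-f(y)|\le1$ and
\[
|f_j^{(\nu)}(y)|=j^{-\nu/2}\Big|\int f(y+\sqrt j\,u)\varphi^{(\nu)}(u)\,du\Big|
\ll j^{(r-\nu)/2}\qquad(\nu=2,3).
\]
So the second-order Taylor expansion of $f_j$, with increment $h$, has remainder
$O(\omega_j(h))$, where $\omega_j(h)=h^2j^{r/2-1}\min(1,|h|/\sqrt j)$. We have
\[
\sum_{j=1}^n\omega_j(h)\ll n^{(r-\gamma)/2}|h|^{2+\gamma}.
\]
Indeed, if $\gamma<r$, bound the minimum by $(|h|/\sqrt j)^\gamma$; if
$\gamma=r<1$, bound the sum by the corresponding integral over $(0,\infty)$.

Write $\eta_k=x_k(Z_k-1)/\sigma$ and $Q_k=\eta_1+\dots+\eta_k$. Then
\[
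\E f_1(Q_n)-\E f_1(\sqrt n\,\N)
=\sum_{k=1}^n\E\big[f_{n-k+1}(Q_{k-1}+\eta_k)-f_{n-k+1}(Q_{k-1}+\N)\big].
\]
The variables $\eta_k$ and $\N$ are independent of $Q_{k-1}$ and have the same
first two moments, so only the remainders survive. Since $|\eta_k|$ has the law
of $|\eta_1|$, it follows that
\[
\zeta_r(Q_n,\sqrt n\,\N)\ll1+\sum_{j=1}^n\E\big[\omega_j(\eta_1)+\omega_j(\N)\big]
\ll n^{(r-\gamma)/2}.
\]
By scaling, the left side equals $n^{r/2}\zeta_r(H_x,\N)$. \qed

\section{Proof of Theorem \ref{thW}}

This deduction is the one made in \cite{DFHM}. Let $r\in[1,2]$ and
$\rho\in(0,r]$. If $U$ is a sum of independent centered variables $U_k$ with
$\E U^2=1$, then $W_r(U,\N)^r\ll\sum_k\E|U_k|^{2+\rho}$, by Bobkov
\cite[Corollary 1.2]{Bob}. Thus, uniformly in $x$,
\begin{equation}\label{bobkov}
W_r(H_x,\N)\ll n^{-\rho/(2r)}.
\end{equation}
Rio \cite{Rio} proved that $W_r\le c_r\zeta_r^{1/r}$ for any two laws on $\R$
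with finite moments of order $r$, where $c_r$ depends only on $r$. So
Theorem \ref{thZT} gives $W_r(\hT,\N)\ll n^{-1/2}+v_n^{-1/r}$. Since $\rho\le r$,
Lemma \ref{sizes} finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BB} E. Baur and J. Bertoin, Elephant random walks and their connection
to P\'olya-type urns. \emph{Phys. Rev. E} 94 (2016), 052134.

\bibitem{Be} B. Bercu, A martingale approach for the elephant random walk.
\emph{J. Phys. A} 51 (2018), 015201.

\bibitem{Bob} S. G. Bobkov, Berry--Esseen bounds and Edgeworth expansions in the
central limit theorem for transport distances. \emph{Probab. Theory Related
Fields} 170 (2018), 229--262.

\bibitem{Bo} E. Bolthausen, Exact convergence rates in some martingale central
limit theorems. \emph{Ann. Probab.} 10 (1982), 672--688.

\bibitem{CGS} C. F. Coletti, R. Gava and G. M. Sch\"utz, Central limit theorem
and related results for the elephant random walk. \emph{J. Math. Phys.} 58
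(2017), 053303.

\bibitem{DFHM} J. Dedecker, X. Fan, H. Hu and F. Merlev\`ede, Rates of
convergence in the central limit theorem for the elephant random walk with
random step sizes. arXiv:2302.06311 (2023).

\bibitem{DMR09} J. Dedecker, F. Merlev\`ede and E. Rio, Rates of convergence for
minimal distances in the central limit theorem under projective criteria.
\emph{Electron. J. Probab.} 14 (2009), 978--1011.

\bibitem{DMR22} J. Dedecker, F. Merlev\`ede and E. Rio, Rates of convergence in
the central limit theorem for martingales in the non stationary setting.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022); arXiv:2101.06956.

\bibitem{Es} C.-G. Esseen, On mean central limit theorems. \emph{Kungl. Tekn.
H\"ogsk. Handl. Stockholm} 121 (1958).

\bibitem{FHM} X. Fan, H. Hu and X. Ma, Cram\'er moderate deviations for the
elephant random walk. arXiv:2003.12937 (2020).

\bibitem{FS} X. Fan and Q.-M. Shao, Cram\'er's moderate deviations for
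martingales with applications. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
60 (2024).

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GLR} H. Gu\'erin, L. Laulin and K. Raschel, Elephant polynomials.
\emph{Aequationes Math.} (2025).

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Hu} Z. Hu, Berry--Esseen bounds for step-reinforced random walks.
arXiv:2504.02502 (2025).

\bibitem{MT} H. Murahara and G. Tokumitsu, Optimal rates in local and central
limit theorems for the elephant random walk. arXiv:2610.35019 (2026).

\bibitem{Ou} L. Ouchti, On the rate of convergence in the central limit theorem
for martingale difference sequences. arXiv:math/0403393 (2004).

\bibitem{Pe} V. V. Petrov, \emph{Sums of Independent Random Variables}.
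Springer, 1975.

\bibitem{Re} J. Renz, A note on exact convergence rates in some martingale
central limit theorems. \emph{Ann. Probab.} 24 (1996), 1616--1637.

\bibitem{Rio} E. Rio, Upper bounds for minimal distances in the central limit
theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 802--817.

\bibitem{ST} G. M. Sch\"utz and S. Trimper, Elephants can always remember: exact
long-range memory effects in a non-Markovian random walk. \emph{Phys. Rev. E} 70
(2004), 045101.

\bibitem{WMSF} S. Wu, X. Ma, H. Sang and X. Fan, A Berry--Esseen bound of order
$1/\sqrt n$ for martingales. arXiv:2002.00307 (2020).

\end{thebibliography}

\end{document}
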